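\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Hessenberg varieties for wide bands are pure dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Springer fibers are pure dimensional, but Hessenberg varieties in general are not. We show that purity returns when the Hessenberg space is a sufficiently wide band. In every Lie type, if $H$ is spanned by the weight spaces of height at least $-k$, and $2k+1$ is at least the Coxeter number, then the Hessenberg variety of $X$ and $H$ is pure dimensional for every $X$.

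In simply laced types we give the dimension in terms of the exponents, and we prove that every narrower band except the Borel subalgebra has an impure Hessenberg variety. For $GL_n$ we classify the Hessenberg functions with $h(i)\geq i$ whose Hessenberg varieties are all pure. The purity theorem holds more generally for moment maps of quasi-affine Hamiltonian varieties.
\end{abstract}

\maketitle

\section{Introduction: Background and notation}

Fix a linear operator $X$ on $\C^n$ and a nondecreasing function $h$ from $\{1,\ldots,n\}$ to itself with $h(i)\geq i$. The Hessenberg variety of \cite{dMPS} is
\[\He(X,h)=\{\textup{Flags } V_1\subseteq\cdots\subseteq V_n : XV_i\subseteq V_{h(i)} \textup{ for all } i\}.\]
The basic examples of Hessenberg functions are the \emph{bands} $h_k(i)=\min(i+k,n)$. The band $h_{n-1}$ gives the whole flag variety. The band $h_0$ gives the Springer fibers, and disjoint unions of Springer fibers of a Levi subgroup when $X$ is not nilpotent. These varieties are pure dimensional in every Lie type, by a theorem of N.\ Spaltenstein \cite{Sp}.

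J.\ Tymoczko asked whether all Hessenberg varieties are pure \cite{T1}, and then showed that they are not \cite{T2}. She found that for a highest weight vector $X$, purity is equivalent to a banded form of the Hessenberg space. She asked whether banded form gives purity for every $X$ \cite[Question 5.2]{T2}. E.\ Insko and M.\ Precup showed that it fails for $h_1$ \cite{IP}. Other work treats particular operators or particular spaces, including the minimal nilpotent orbit \cite{AC}, the minimal sheet \cite{GP}, codimension one \cite{EPS}, and subregular operators with $h_1$ \cite{GWZ}. In type $A$ the dimension is constant on each sheet \cite{HPR}.

This paper determines when Spaltenstein's theorem extends. For $GL_n$ the answer is
\[\He(X,h) \textup{ is pure for every } X \iff h=h_k \textup{ with } k=0 \textup{ or } 2k+1\geq n.\]
Section \ref{typeA} proves purity and computes the dimension. Section \ref{impure} proves the converse.

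Section \ref{general} treats an arbitrary simple Lie algebra, where $n$ is replaced by the Coxeter number $c$. Theorem \ref{main} says that if $2k+1\geq c$, then all Hessenberg varieties for the band of width $k$ are pure. In simply laced types their codimension in the flag variety is
\[\sum_{i\leq r}\max(m_i-k,0),\]
where $m_1\geq m_2\geq\cdots$ are the exponents and $r$ depends only on $X$. In these types the bound on $k$ is sharp (Theorem \ref{sharp}). We do not determine the exact bound when there are two root lengths, nor do we consider the functions with $h(i)<i$ allowed in \cite{T2}. Section \ref{questions} lists open questions.

Our proof is a form of Gaussian elimination. On each component, some entry on the edge of the band is not identically zero. Pivoting at that entry leaves a band in a smaller group, and replaces the orbit of $X$ by its intersection with a Slodowy slice. This intersection is still symplectic, though it is no longer an orbit. We therefore work with Hamiltonian varieties from the start.

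\subsection{Roots, bands, and excess}

Let $G$ be a connected complex algebraic group with simple Lie algebra $\g$. Fix a Borel subgroup $B$ with Lie algebra $\bo$, a maximal torus $T\subseteq B$, and a nondegenerate invariant form $\langle\cdot,\cdot\rangle$ on $\g$. Write $\Phi$ for the roots, $\Phi^+$ for the positive roots, and $E_\gamma$ for a root vector. Our coordinates for root systems are those of \cite{B}.

An \emph{ideal} is a subset $I\subseteq\Phi^+$ that is closed upward in the root order. The Hessenberg spaces containing $\bo$ are
\[H_I=\{x\in\g : \langle x,E_\gamma\rangle=0 \textup{ for all } \gamma\in I\},\]
and $\He(X,H_I)=\{gB : \Ad(g^{-1})X\in H_I\}$. A \emph{corner} of $I$ is a maximal element of $\Phi^+\setminus I$.

\begin{definition}
The band of width $k$ is the space $H_k=H_{I_k}$, where $I_k$ is the set of roots of height greater than $k$. It is \emph{wide} if $2k+1\geq c$.
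\end{definition}

If $I_k$ is nonempty, its corners are the roots of height $k$. The number of roots of height $j\geq 1$ is the number of exponents $m_i\geq j$ \cite{K}. Put
\[\eta_r=\sum_{i>r}\max(m_i-k,0),\]
so that $\eta_0=|I_k|$. The highest root has height $c-1$. Hence for a wide band
\begin{equation}\label{wide}
\beta+\gamma\notin\Phi \quad\textup{whenever } \hgt\beta\geq k \textup{ and } \gamma\in I_k.
\end{equation}

The \emph{excess} of an irreducible component of $\He(X,H_I)$ is $|I|$ minus its codimension. Its dimension is thus $\dim (H_I/\bo)$ plus its excess.

\subsection{Hamiltonian varieties}

By a \emph{Hamiltonian variety} we mean a smooth, irreducible, quasi-affine symplectic $G$-variety $M$ with an equivariant moment map $\phi:M\to\g$. Either $\phi=0$ and the action is trivial, or $\phi(M)$ spans $\g$. Set $\phi_\gamma=\langle\phi,E_\gamma\rangle$ and
\[Z(M,I)=\phi^{-1}(H_I)=\{\phi_\gamma=0 \textup{ for all }\gamma\in I\}.\]
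Each component $Z$ is $B$-stable. We define its excess to be $|I|-\codim_M Z$.

The adjoint orbit $\Or_X$ is a Hamiltonian variety, and $Z(\Or_X,I)=\Or_X\cap H_I$. The subsets $\He(X,H_I)\subseteq G/B$ and $\Or_X\cap H_I\subseteq\Or_X$ have the same preimage in $G$ under the smooth surjections $g\mapsto gB$ and $g\mapsto\Ad(g^{-1})X$. So the same excesses occur in both. For $GL_n$ their components correspond bijectively, since centralizers are connected.

The next lemma finds our pivots. It combines the classical device of moving a component by minimal parabolic subgroups, as in \cite{Sp}, with Hamiltonian flows.

\begin{lemma}\label{edge}
Suppose $\phi\neq0$ and $I$ is a nonempty ideal containing no simple root. Let $Z$ be a component of $Z(M,I)$. Then there are $\gamma\in I$, a simple root $\alpha$, and $j\geq1$ such that $\gamma-j\alpha$ is a root and $\phi_{\gamma-j\alpha}$ does not vanish identically on $Z$.
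\end{lemma}

\begin{proof}
Suppose not. The translates of $\phi_\gamma$ by the root subgroup $U_{-\alpha}$ are linear combinations of the $\phi_{\gamma-j\alpha}$ with $j\geq0$. So the irreducible set $U_{-\alpha}Z$ lies in $Z(M,I)$, and it equals $Z$. This holds for each simple $\alpha$, so $Z$ is $G$-stable.

Let $A\subseteq\C[M]$ be the space of functions whose Hamiltonian vector field is tangent to $Z$. It is a $G$-submodule. If $F$ is invariant under the unipotent radical of $B$, then $\{F,\phi_\gamma\}=0$ for all $\gamma\in\Phi^+$. The local flow of $F$ then preserves $Z(M,I)$ and each of its components, so $F\in A$. Thus $A$ contains all highest weight vectors of the rational $G$-module $\C[M]$, and $A=\C[M]$.

Since $M$ is quasi-affine and symplectic, the Hamiltonian vector fields span each tangent space. Therefore $Z=M$. This is impossible, because $\phi(M)$ spans $\g$ and $H_I\neq\g$.
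\end{proof}

\subsection{Pivoting at a corner}

For a positive root $\beta$, choose an $\mathfrak{sl}_2$-triple with $e\in\C E_{-\beta}$ and $f\in\C E_\beta$. Let $\g(j)$ be the $j$-eigenspace of the coroot $\beta^\vee$. Put
\[\Sigma=e+\ker\ad f,\qquad M_\beta=\phi^{-1}(\Sigma),\qquad \Phi_\beta=\{\gamma\in\Phi:\gamma\pm\beta\notin\Phi\cup\{0\}\}.\]
We use two standard facts about the Slodowy slice $\Sigma$.
\begin{enumerate}
\item It meets each adjoint orbit transversally in a symplectic subvariety \cite{GG}. Consequently $\phi$ is transverse to $\Sigma$, and $M_\beta$ is a smooth symplectic subvariety of $M$ \cite{FM}.
\item If $N=\exp\g(\geq1)$, then the action map $N\times\Sigma\to e+\g(\geq-1)$ is an isomorphism \cite[Lemma 2.1]{GG}.
\end{enumerate}
The subgroup $G'$ attached to a simple factor of $\Phi_\beta$ preserves $\Sigma$. Each connected component of $M_\beta$ is a Hamiltonian $G'$-variety, whose moment map is the projection of $\phi$. We write $Z(M_\beta,I\cap\Phi_\beta)$ for the common zeros in $M_\beta$ of the $\phi_\gamma$ with $\gamma\in I\cap\Phi_\beta$.

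\begin{lemma}\label{pivot}
Let $\beta$ be a corner of $I$ such that $\beta+\gamma\notin\Phi$ for all $\gamma\in I$. In type $G_2$ assume that $\beta$ is long. Each component of $Z(M,I)$ on which $\phi_\beta$ is not identically zero has the same excess as some component of $Z(M_\beta,I\cap\Phi_\beta)$.
\end{lemma}

\begin{proof}
Write $H=H_I$ and $I'=I\cap\Phi_\beta$. The space $\ker\ad f$ is spanned by the kernel of $\beta$ in the Cartan subalgebra and by the $E_\delta$ with $\delta+\beta\notin\Phi\cup\{0\}$. If $\gamma\in I\setminus I'$, then $\beta-\gamma$ is a root, so $\langle\Sigma,E_\gamma\rangle=0$. Hence $\Sigma\cap H$ has codimension $|I'|$ in $\Sigma$, and its preimage in $M$ is $Z(M_\beta,I')$.

We claim that the action map $a:B\times(\Sigma\cap H)\to H$ is smooth, with image $\{x\in H:\langle x,E_\beta\rangle\neq0\}$. If $E_\delta\in H$ and $\delta+\beta$ is a root, then $\delta+\beta$ is positive. Otherwise $-\delta$ would lie above the corner $\beta$, and so in $I$. It follows that
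\begin{equation}\label{tangent}
H=[\bo,e]\oplus(H\cap\ker\ad f).
\end{equation}
Thus $a$ is smooth at $(1,e)$.

Every weight $\delta$ of $H$ has $\delta(\beta^\vee)\geq-2$. If equality holds and $\delta\neq-\beta$, then $\delta+\beta$ is a root, which is positive as above. Let $\chi=q\beta^\vee+2\rho^\vee$, where $q$ is large and $2\rho^\vee$ is the sum of the positive coroots. Then $-\beta$ is the unique lowest weight of $H$ for $\chi$. The action
\[t\cdot x=t^{\beta(\chi)}\Ad(\chi(t))x\]
preserves $\Sigma\cap H$ and contracts the hyperplane $\{x\in H:\langle x,E_\beta\rangle=\langle e,E_\beta\rangle\}$ to $e$. The smooth locus and the image of $a$ are stable under this contraction and under $B$. So $a$ is smooth everywhere, and its open image contains the hyperplane. Since $B$ rescales $\langle\cdot,E_\beta\rangle$ on $H$ by a nontrivial character, the claim follows.

By base change, $B\times Z(M_\beta,I')\to Z(M,I)\cap\{\phi_\beta\neq0\}$ is smooth and surjective, with the same relative dimension as $a$. So each component $Z$ in question is $\overline{BZ'}$ for a component $Z'$ of $Z(M_\beta,I')$, and
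\[\dim Z-\dim Z'=\dim H-\dim(\Sigma\cap H)=\codim_M M_\beta-|I|+|I'|.\]
This says that the two excesses agree.
\end{proof}

\begin{lemma}\label{long}
Suppose $\phi\neq0$, the root $\beta$ is long, and $\Phi$ is not of type $A_1$ or $C_n$. Then $M_\beta$ is irreducible. In the situation of Lemma \ref{pivot}, the map $Z'\mapsto\overline{BZ'}$ is a bijection from the components of $Z(M_\beta,I\cap\Phi_\beta)$ to the components of $Z(M,I)$ on which $\phi_\beta$ is not identically zero.
\end{lemma}

\begin{proof}
Here $\g(-2)=\C e$, so $e+\g(\geq-1)$ is a level set of $\langle\cdot,E_\beta\rangle$. The assumption on $\Phi$ gives a coroot $\delta^\vee$ with $\beta(\delta^\vee)=1$. Acting by $\delta^\vee$ and by $N$ gives an isomorphism
\[\C^*\times N\times M_\beta\longrightarrow\{\phi_\beta\neq0\}.\]
The target is a nonempty open subset of $M$, so $M_\beta$ is irreducible.

The closed embedding $(N\cap B)\times(\Sigma\cap H)\to(e+\g(\geq-1))\cap H$ is onto, because both sides are affine spaces and \eqref{tangent} shows that their dimensions agree. So the isomorphism above identifies $\C^*\times(N\cap B)\times Z(M_\beta,I\cap\Phi_\beta)$ with $Z(M,I)\cap\{\phi_\beta\neq0\}$.
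\end{proof}

Now let $\Phi$ be simply laced of rank at least two. Then $\Phi_\beta$ has at most one simple factor of rank at least two. We call it $\Phi'$, and its group $G'$.

\begin{definition}
The \emph{depth} $r(M)$ is $0$ if $\phi=0$. It is $1$ if $\phi\neq0$ and there is no factor $\Phi'$. Otherwise it is $1+r(M_\beta)$, where $M_\beta$ is regarded as a $G'$-variety. We write $r(X)=r(\Or_X)$.
\end{definition}

The depth does not depend on $\beta$, since all roots are conjugate. It is a geometric analogue of the rank of a representation, defined by R.\ Howe \cite{H} and extended using Kostant's cascade by H.\ Salmasian \cite{Sa}.

\section{Geometry of $\He(X,h_k)$}\label{typeA}

In this section $\g=\mathfrak{sl}_n$ with $n\geq3$, so $c=n$ and $m_i=n-i$. Adding a scalar to $X$ does not change its Hessenberg varieties, so the results apply to all operators. We assume that the band is wide and that $I_k$ is nonempty. Our first observation is that all corners leave the same smaller band.

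\begin{lemma}\label{residualA}
Let $\beta$ have height $k$. If $n\leq4$ then $I_k\cap\Phi_\beta$ is empty. Otherwise it is the ideal of the wide band of width $k-1$ in $\Phi'=A_{n-3}$. If also $2k\geq n$, then the corners of this band are the roots of height $k$ in $\Phi$ other than $\beta$.
\end{lemma}

\begin{proof}
Write $\beta=\ep_p-\ep_{p+k}$. We obtain $\Phi_\beta$ by deleting the indices $p$ and $p+k$. Consider a remaining root $\ep_i-\ep_j$ with $i<j$. If one deleted index lies between $i$ and $j$, its height drops by one. If both do, its old height is at least $k+2$ and its new height is at least $k$. If neither does, both heights are at most $k-1$, because $n\leq2k+1$. In each case the old height exceeds $k$ exactly when the new height exceeds $k-1$.

When $2k\geq n$, each of the other $n-k-1$ roots of height $k$ falls in the first case. These exhaust the roots of height $k-1$ in $\Phi'$.
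\end{proof}

\begin{proposition}\label{excessA}
For every Hamiltonian variety $M$, each component of $Z(M,I_k)$ has excess $\eta_{r(M)}$.
\end{proposition}

\begin{proof}
If $\phi=0$, the only component is $M$, and its excess is $|I_k|=\eta_0$. Otherwise let $Z$ be a component. Root strings in a simply laced system have at most two elements. So Lemma \ref{edge} gives a root $\beta$ of height $k$ with $\phi_\beta$ nonzero on $Z$. By \eqref{wide} and Lemma \ref{pivot}, $Z$ has the excess of a component of $Z(M_\beta,I_k\cap\Phi_\beta)$.

If $I_k\cap\Phi_\beta$ is empty, this excess is $0=\eta_1=\eta_{r(M)}$. If not, Lemmas \ref{long} and \ref{residualA} let us apply induction to $M_\beta$. The numbers $\eta'_i$ of the smaller band satisfy $\eta'_i=\eta_{i+1}$, and $r(M_\beta)=r(M)-1$.
\end{proof}

\begin{theorem}\label{dimA}
Suppose $2k+1\geq n$, and let $d=\min_{a\in\C}\rank(X-a)$. Then $\He(X,h_k)$ is pure of dimension
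\[\sum_{i=1}^n(h_k(i)-i)+\binom{\max(n-k-d,0)}{2}.\]
\end{theorem}

\begin{proof}
Let $b=\lfloor(n-1)/2\rfloor$, the largest possible depth. The binomial coefficient is $\eta_d$, and $\eta_b=0$. So it suffices to show that $r=r(X)$ equals $\min(d,b)$.

Take slices $r$ times, always at the highest root. This gives a nonempty subvariety $M'\subseteq\Or_X$. Each $x\in M'$ has an invertible lower-left $r\times r$ block that misses the diagonal. Hence $r\leq d$.

Suppose $r<b$. Let $P$ be the span of the middle $n-2r\geq3$ basis vectors. Then $SL(P)$ acts trivially on $M'$. So $x$ acts on $P$ by a scalar $a$ and preserves the span of the other basis vectors. The $SL(P)$-module $T_x\Or_X=[\g,x]$ contains $P$ with multiplicity $\rank(x-a)$. On the other hand, $T_xM'$ is a trivial module, and the normal space to each of the $r$ slices contains $P$ once. Thus $\rank(x-a)=r$, and $d\leq r$.
\end{proof}

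For $d=1$ this recovers the dimension computed in \cite{T2}. It also makes the sheet invariance of \cite{HPR} explicit for wide bands.

\subsection{The components of $\He(X,h_k)$}

For a component $Z$ of $Z(M,I_k)$, let $S(Z)$ be the set of roots $\beta$ of height $k$ with $\phi_\beta$ nonzero on $Z$.

\begin{proposition}\label{componentsA}
Suppose $2k\geq n$ and $\eta_{r(M)}>0$. Then $Z\mapsto S(Z)$ is a bijection from the components of $Z(M,I_k)$ to the sets of $r(M)$ roots of height $k$.
\end{proposition}

\begin{proof}
This is clear when $r(M)=0$. Otherwise each $S(Z)$ is nonempty. By Lemma \ref{long}, the components with $\beta\in S(Z)$ correspond bijectively to the components $Z'$ of $Z(M_\beta,I_k\cap\Phi_\beta)$. The group $B$ only rescales the corner coordinates on $Z(M,I_k)$. Hence $S(Z)=S(Z')\cup\{\beta\}$ by the last part of Lemma \ref{residualA}. Now use induction.
\end{proof}

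\begin{corollary}
If $2k\geq n$ and $d\leq n-k-2$, then $\He(X,h_k)$ has exactly $\binom{n-k}{d}$ components.
\end{corollary}

For example, let $X$ be any $8\times8$ matrix of rank two. Whatever its Jordan form, $\He(X,h_4)$ has six components, each of dimension $23$.

\section{Semisimple Hessenberg varieties that are not pure}\label{impure}

We now show that for $GL_n$ the wide bands and $h_0$ are the only examples. The first lemma holds in all types. It is a version of the reduction to a Levi subgroup used to pave Hessenberg varieties \cite{T1,P}.

\begin{lemma}\label{levi}
Let $L$ be a standard Levi subgroup, with Lie algebra $\mathfrak l$ and roots $\Phi_L$. Let $\mathfrak u^-$ be the nilradical of the opposite parabolic subalgebra. Suppose $X\in\mathfrak l$ and $\ad X$ is invertible on $\mathfrak u^-$. Then each excess that occurs in the Hessenberg variety of $(X,H_I\cap\mathfrak l)$ for $L$ also occurs in $\He(X,H_I)$. In particular, if $X$ is central in $\mathfrak l$, then $|I\cap\Phi_L|$ occurs.
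\end{lemma}

\begin{proof}
The cosets $luB$ with $l\in L$ and $u\in\exp\mathfrak u^-$ form an open subset of $G/B$. For $y=\Ad(l^{-1})X$, the map $u\mapsto\Ad(u^{-1})y$ is an isomorphism onto $y+\mathfrak u^-$. So this open subset meets $\He(X,H_I)$ in a vector bundle over the Hessenberg variety for $L$, with fiber $H_I\cap\mathfrak u^-$. This increases both the dimension and $\dim(H/\bo)$ by $\dim(H_I\cap\mathfrak u^-)$.
\end{proof}

Any element of $\mathfrak l$ satisfies the hypothesis once we add a generic central element. So an impure Hessenberg variety for $H_I\cap\mathfrak l$ gives one for $H_I$.

\begin{proposition}\label{narrowA}
If $k\geq1$ and $n\geq2k+2$, then $\He(X,h_k)$ is impure for some semisimple $X$.
\end{proposition}

\begin{proof}
We may assume that $n=2p$ with $p=k+1$. Let $X$ have two eigenspaces of dimension $p$. Lemma \ref{levi} for $GL_p\times GL_p$ gives a component of excess zero. Every flag with $XV_p\subseteq V_p$ lies in $\He(X,h_k)$. These flags form a subset of codimension
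\[p^2-2\lfloor p^2/4\rfloor<\binom{p+1}{2}=|I_k|,\]
so another component has positive excess.
\end{proof}

The case $k=1$ is due to Insko and Precup \cite{IP}.

\begin{theorem}\label{classification}
Let $h$ be a Hessenberg function with $h(i)\geq i$. The following are equivalent:
\begin{enumerate}
\item $\He(X,h)$ is pure for every $X$;
\item $\He(X,h)$ is pure for every semisimple $X$;
\item $h=h_k$, where $k=0$ or $2k+1\geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication from (3) to (1) is Spaltenstein's theorem together with Theorem \ref{dimA}. Assume (2), and let $I$ be the ideal of $h$. We may suppose $I$ is nonempty. Let $t$ be the least height of a root in $I$.

Take $X$ semisimple, with one eigenvalue of multiplicity $t+1$ and all others simple. Each standard Levi subalgebra of type $A_t$ is the centralizer of a conjugate of $X$. By Lemma \ref{levi}, the number $|I\cap\Phi_L|$ is the same for all of them. It is $1$ if the highest root of $\Phi_L$ is in $I$, and $0$ otherwise. So $I$ contains every root of height $t$, and $I=I_{t-1}$. Proposition \ref{narrowA} now gives (3).
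\end{proof}

\section{Generalizing to all Lie types}\label{general}

\subsection{Simply laced types}

Normalize the roots so that $(\beta,\beta)=2$. We need the analogue of Lemma \ref{residualA}. Define $s$ by the following table.
\[\begin{array}{c|ccccc}
\Phi & A_{n-1} & D_n & E_6 & E_7 & E_8\\ \hline
\Phi' & A_{n-3} & D_{n-2} & A_5 & D_6 & E_7\\
s & 1 & 2 & 3 & 4 & 6
\end{array}\]
The Coxeter number of $\Phi'$ is $c-2s$. So if $k$ is wide for $\Phi$, then $k-s$ is wide for $\Phi'$. The tables of exponents in \cite{B} show that the numbers $\eta'_i$ for this band satisfy $\eta'_i=\eta_{i+1}$. For instance, the largest exponents of $E_8$ are $29,23,19,17,13$, and those of $E_7$ are $17,13,11,9$. If $c<2k<2c$, the tables also show that $\Phi'$ has one fewer root of height $k-s$ than $\Phi$ has of height $k$.

For orthogonal roots $\beta$ and $\gamma$, a \emph{splitting} is an unordered pair of roots, other than $\{\beta,\gamma\}$, whose sum is $\beta+\gamma$. A root $\delta$ belongs to a splitting exactly when $(\delta,\beta)=(\delta,\gamma)=1$. In type $E$ there are $s$ splittings. Roots from different splittings have inner product $1$, and so have different heights.

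\begin{lemma}\label{residual}
Let $k$ be wide with $I_k$ nonempty, and let $\beta$ have height $k$. In type $D_4$ the set $I_k\cap\Phi_\beta$ is empty. In the other types $D$ and $E$, it is the ideal of the band of width $k-s$ in $\Phi'$. If this ideal is nonempty and $2k>c$, its corners are the roots of height $k$ other than $\beta$.
\end{lemma}

\begin{proof}
In type $D_n$ put $m=2n-2-k\leq n-1$. Then
\[I_k=\{\ep_a+\ep_b : a<b,\ a+b\leq m+1\}.\]
After applying a diagram automorphism, $\beta=\ep_i+\ep_j$ with $i+j=m+2$. The inequality says that $b$ precedes the mirror image of $a$ in the list $1,\ldots,m+1$. Deleting the mirror pair $i,j$ therefore leaves the same condition with $m-2$ in place of $m$.

In type $E$, the $2c-4$ roots with $(\delta,\beta)=1$ form pairs $\{\delta,\beta-\delta\}$. Either both roots of a pair are positive, or one is negative and the other is in $I_k$. Let $D$ be the set of roots $\delta\in I_k$ with $(\delta,\beta)=1$. By \eqref{wide} we have $D=I_k\setminus\Phi_\beta$. Height is the inner product with half the sum of the positive roots. Computing it pair by pair gives
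\[k=1+(c-2-|D|),\qquad \hgt'\gamma=\hgt\gamma-\sum_{\delta\in D}(\delta,\gamma)\quad\textup{for }\gamma\in\Phi',\]
where $\hgt'$ is height in $\Phi'$. The first equation shows that $|I_k\cap\Phi_\beta|=\eta_1=\eta'_0$.

Let $\gamma\in I_k\cap\Phi_\beta$ have height $k+t$. By \eqref{wide}, the sum in the second equation counts the roots of height greater than $k$ in splittings of $\beta+\gamma$. If both roots of a splitting are counted, the smaller of their heights lies in $(k,k+t/2]$. This happens for at most $t/2$ splittings. Hence
\[\hgt'\gamma\geq k+t-s-t/2>k-s.\]
So $I_k\cap\Phi_\beta$ is contained in the ideal of the band of width $k-s$. The two sets have the same size, so they are equal.

Finally, if $2k>c$, the other roots of height $k$ lie in $\Phi'$. They are corners there, and by the count above there are no others.
\end{proof}

\begin{theorem}\label{ADE}
Let $\Phi$ be simply laced of rank at least two, and let $k$ be wide. Each component of $Z(M,I_k)$ has excess $\eta_{r(M)}$. In particular, $\He(X,H_k)$ is pure of dimension
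\[\dim(H_k/\bo)+\sum_{i>r(X)}\max(m_i-k,0).\]
If $2k>c$ and this sum is positive, then $Z\mapsto S(Z)$ is a bijection from the components of $\Or_X\cap H_k$ to the sets of $r(X)$ roots of height $k$.
\end{theorem}

\begin{proof}
The proofs of Propositions \ref{excessA} and \ref{componentsA} apply unchanged, using Lemma \ref{residual} along with Lemma \ref{residualA}.
\end{proof}

\subsection{Two root lengths}

When root strings are longer, every corner coordinate can vanish on a component. In that case we drop one equation before pivoting.

\begin{lemma}\label{string}
Let $\gamma$ be a minimal element of $I$, and put $I^-=I\setminus\{\gamma\}$. Let $\alpha\neq\gamma$ be a simple root such that $U_{-\alpha}$ preserves $H_{I^-}$. Suppose some $\phi_{\gamma-j\alpha}$ with $j\geq1$ is nonzero on a component $Z$ of $Z(M,I)$. Then $Z$ has the same excess as a component of $Z(M,I^-)$ on which $\phi_\gamma$ is nonzero.
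\end{lemma}

\begin{proof}
Let $Z^-$ be a component of $Z(M,I^-)$ containing $Z$. It is stable under $U_{-\alpha}$. If $\phi_\gamma$ vanished on $Z^-$, then so would every $\phi_{\gamma-j\alpha}$. So $\phi_\gamma$ cuts out a divisor in $Z^-$, and $Z$ is one of its components.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra, and suppose $2k+1\geq c$. Then $Z(M,I_k)$ is pure dimensional for every Hamiltonian variety $M$. In particular, $\He(X,H_k)$ is pure dimensional for every $X\in\g$.
\end{theorem}

\begin{proof}
By Theorem \ref{ADE} we may assume that there are two root lengths. Purity is clear when $\phi=0$ or $|I_k|\leq1$.

Suppose $\phi\neq0$ and $I_k$ is nonempty, and let $Z$ be a component. Take $\gamma$, $\alpha$ and $j$ from Lemma \ref{edge}. By moving down the string, we may assume that $\hgt\gamma=k+1$. If $\gamma$ is long and $\alpha$ is short, we call this the \emph{string case}. There we will apply Lemma \ref{string} and pivot at the corner $\gamma$ of $I^-$. In all other cases $j=1$, and we pivot at the corner $\gamma-\alpha$ of $I_k$. (In type $G_2$ all roots of $I_k$ are long.) Both pivots are allowed by \eqref{wide}. It remains to compare the results of different pivots.

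\smallskip
\emph{Type $B_n$, $n\geq3$.} Put $m=2n-k\leq n$. Then $I_k$ consists of the $\ep_a+\ep_b$ with $a<b$ and $a+b\leq m+1$. The string case occurs only for $m=n$, $\gamma=\ep_1+\ep_n$ and $\alpha=\ep_n$. No other root of $I_k$ involves $\ep_n$, so Lemma \ref{string} applies. Otherwise the pivot is a root $\ep_i+\ep_j$ with $i+j=m+2$.

Each pivot $\beta$ is long, and it leaves the ideal with parameter $m-2$ in $B_{n-2}$. Long roots are conjugate, so up to isomorphism the $G'$-variety $M_\beta$ and this ideal do not depend on $\beta$. Since $M_\beta$ is irreducible, induction gives purity.

\smallskip
\emph{Type $C_n$.} Put $m=2n-1-k\leq n-1$. Then $I_k$ consists of the $\ep_a+\ep_b$ with $a\leq b$ and $a+b\leq m+1$. Its size is $F(m)$, where $F(t)=\lfloor(t+1)^2/4\rfloor$ for $t\geq0$ and $F(t)=0$ for $t<0$.

Let $\omega$ be the symplectic form on $\C^{2n}$, and let $P\supseteq B$ be the stabilizer of the standard Lagrangian subspace. For $x\in\g$, let $Q(x)$ be the symmetric form $\omega(xv,w)$ on that subspace. Its entries are nonzero multiples of the $\langle x,E_{\ep_a+\ep_b}\rangle$, and its rank is $P$-invariant. Let $q$ be the generic rank of $Q\circ\phi$ on $M$. We show by induction on $m$ that every component has excess $F(m-q)$. This is clear when $m\leq0$ or $\phi=0$.

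In the string case $m=2p-1$, $\gamma=2\ep_p$ and $\alpha=\ep_p-\ep_{p+1}$. The roots of $I^-$ involving $\ep_p$ are the $\ep_a+\ep_p$ with $a<p$. For these $a$ we have $\ep_a+\ep_{p+1}\in I^-$, so Lemma \ref{string} applies. Otherwise the pivot is $\ep_i+\ep_j$ with $i\leq j$ and $i+j=m+2$. In either case the pivot $\beta$ involves $t$ indices, where $t$ is $1$ or $2$. Deleting them leaves the ideal with parameter $m-t$ in $C_{n-t}$.

It suffices to show that each connected component $M'$ of $M_\beta$ has generic rank $q-t$ for $C_{n-t}$. The vector $e$ lies in the abelian nilradical opposite to $P$, so $[\operatorname{Lie}P,e]=[\g,e]$. Hence $P\times\Sigma\to\g$ is smooth at $(1,e)$. It is smooth everywhere, because $z\cdot x=z^2\Ad(\beta^\vee(z))x$ contracts $\Sigma$ to $e$. So $PM'$ is open in $M$, and $Q\circ\phi$ has generic rank $q$ on $M'$. On $\Sigma$, the form $Q$ is the direct sum of a nondegenerate form of rank $t$ and the corresponding form for $C_{n-t}$. This proves the claim.

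\smallskip
\emph{Type $G_2$.} Only $k=3$ remains. This is the string case, with $I^-$ consisting of the highest root. That root is not in $\Phi_\gamma$, so every component has excess zero.

\smallskip
\emph{Type $F_4$.} We write roots by their coefficients. Those of height at least six are
\[2342,\quad 1342,\quad 1242,\quad 1232,\quad 1222,\quad 1231,\quad 1122,\quad 1221.\]
The short ones among them are $1232$, $1231$ and $1221$.

For $k=8$ or $9$ the pivot is $1242$, reached through the string case when $k=8$. It leaves the empty ideal, so every excess is zero.

For $k=6$, one of $\phi_{1122}$, $\phi_{1221}$, $\phi_{1220}$ is nonzero on $Z$. In the first case we pivot at $1122$, which leaves $\{1342,1231\}$. In the other two we apply Lemma \ref{string} with $\gamma=1222$ and $\alpha=0001$, and pivoting at $\gamma$ leaves $\{1242,1231\}$. Both pivots are long, and both leave the unique two-element ideal of $C_3$, which defines a wide band. Purity follows as in type $B$.

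For $k=7$ the corners are $1231$ and $\beta=1222$. The first leaves the empty ideal and the second leaves one root. So every excess is zero unless the group $G'$ of type $C_3$ acts trivially on $M_\beta$. Suppose that it does, and let $z\in M_\beta$. Then $\phi(z)$ is fixed by $G'$, so $\phi(z)=e+af$ for a scalar $a$. The irreducible $G'$-module $\g(1)$ occurs once in $T_zM$, since it occurs once in the normal space to $\Sigma$. If $a\neq0$, it would occur twice in $[\g,\phi(z)]\subseteq d\phi(T_zM)$. So $a=0$.

Since $GM_\beta$ is dense in $M$, the image of $\phi$ lies in the closure of the minimal nilpotent orbit. Each point of that closure is $B$-conjugate to a multiple of a long root vector. As $B$ rescales the corner coordinates, $\phi_{1231}$ vanishes on $Z(M,I_7)$. Thus every component has pivot $\beta$ and excess one.
\end{proof}

\subsection{Narrow bands}

In type $E$ we detect impurity with a single nilpotent orbit.

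\begin{lemma}\label{pairs}
In type $E$, let $\beta$ and $\gamma$ be orthogonal roots of height $k$. Let $p$ be the number of splittings of $\beta+\gamma$ into two positive roots, and put $x=E_{-\beta}+E_{-\gamma}$. Then $\Or_x\cap H_k$ has a component of dimension $2(c+k-1)-2s-p$.
\end{lemma}

\begin{proof}
The element $x$ is homogeneous of height $-k$, so $[\g,x]\cap H_k=[\bo,x]$. Hence $Bx$ is open in $\Or_x\cap H_k$. We compute $\dim[\bo,x]$.

The count in the proof of Lemma \ref{residual} shows, for any $k$, that $k-1$ of the $c-2$ pairs $\{\delta,\beta-\delta\}$ consist of positive roots. So $\dim[\bo,E_{-\beta}]=c+k-1$, and likewise for $\gamma$.

Decompose $\g$ under the two commuting copies of $\mathfrak{sl}_2$. The ranks of $\ad E_{-\beta}$ and $\ad E_{-\gamma}$ on $\bo$ add up to that of $\ad x$, except on the summands with weights $\delta$, $\delta-\beta$, $\delta-\gamma$, $\delta-\beta-\gamma$, where $\delta$ belongs to a splitting. On such a summand all three ranks are equal. They are $2$, $1$ or $0$ according as $\hgt\delta>k$, $0<\hgt\delta<k$ or $\hgt\delta<0$. Each splitting has exactly one root of height greater than $k$, so the total correction is $2s+p$.
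\end{proof}

\begin{theorem}\label{sharp}
Let $\g$ be simply laced. The varieties $\He(X,H_k)$ are pure for all $X$ if and only if $k=0$ or $2k+1\geq c$.
\end{theorem}

\begin{proof}
We must find an impure variety when $k\geq1$ and $2k+2\leq c$. Type $A$ is Proposition \ref{narrowA}. By Lemma \ref{levi} it remains to treat $D_n$ with $k=n-2\geq2$, $E_6$ with $k=4,5$, $E_7$ with $6\leq k\leq8$, and $E_8$ with $9\leq k\leq14$.

In type $D_n$, let $X$ be semisimple with eigenvalues $1$ and $-1$, each of multiplicity $n$. Its centralizer is a Levi subgroup of type $A_{n-1}$, so Lemma \ref{levi} gives a component of excess one. There is a family of $X$-stable maximal isotropic subspaces of dimension $\lfloor n^2/4\rfloor$. After conjugating $X$ in $O_{2n}$, we may assume that these occur as $V_n$ in our flags. If $V_n$ is $X$-stable, the only remaining equation is the one for $\ep_1-\ep_n$, and it has solutions over each such $V_n$. Since $|I_k|=\lfloor n^2/4\rfloor+1$, some component has excess at least
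\[2\lfloor n^2/4\rfloor-\binom n2=\lfloor n/2\rfloor\geq2.\]

In type $E$ all orthogonal pairs of roots are conjugate. By Lemma \ref{pairs}, it suffices to find two pairs of height $k$ with different values of $p$. Label the standard orthonormal basis for $E_8$ as $v_0,\ldots,v_6,v_{23}$, so that $v_a$ has height $a$. Write $v_{-a}=-v_a$ for $a>0$. The subsystem $E_7$ is orthogonal to $v_6+v_{23}$, and $E_6$ is also orthogonal to $v_5+v_{23}$. A root with half-integer coordinates is positive exactly when its coefficient of $v_{23}$ is positive.

Let $\sigma=v_{23}+v_a+v_b+v_d$, where $\{|a|,|b|,|d|\}$ is one of
\[\{4,5,6\},\quad\{2,5,6\},\quad\{0,5,6\},\quad\{2,3,4\},\quad\{0,1,2\}.\]
In each case some signed sum $\tau$ of the other four basis vectors has height zero. After changing the sign of $v_0$ if necessary, $(\sigma\pm\tau)/2$ are orthogonal roots of height $k=(23+a+b+d)/2$. Their three half-integer splittings consist of positive roots. So $p$ is $3$ plus the number of positive terms among $a+b$, $a+d$, $b+d$.

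For $4\leq k\leq8$, the triple $(-6,-5,2k-12)$ gives a pair in $E_6$ with $p=3$. For $k=4,5,6,7$ respectively, the pairs
\[\{v_4+v_0,\,v_3+v_1\},\quad\{v_4+v_1,\,v_3+v_2\},\quad\{v_5+v_1,\,v_4+v_2\},\quad\{v_5+v_2,\,v_4+v_3\}\]
have $p=2$. The first two lie in $E_6$ and the last two in $E_7$.

For $k=8$ in $E_7$, choose $\beta$ of height $8$ in the standard subsystem $D_6$ orthogonal to the highest root. There are four roots of height $8$ and only one of height $16$, so some root of height $8$ is orthogonal to $\beta$. A splitting that contains a negative root would also contain the highest root, which is impossible. So $p=4$.

For $E_8$ we use the following triples.
\[\begin{array}{c|cc|cc}
k & (a,b,d) & p & (a,b,d) & p\\ \hline
12 & (0,-1,2) & 5 & (2,3,-4) & 4\\
13 & (0,1,2) & 6 & (4,5,-6) & 4\\
14 & (-2,3,4) & 6 & (4,-5,6) & 5
\end{array}\]
Negating a triple replaces $(k,p)$ by $(23-k,9-p)$. This covers $k=9,10,11$.
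\end{proof}

\section{Questions}\label{questions}

Outside type $A$, bands are not the only spaces with pure Hessenberg varieties. Take $I=\{\ep_1+\ep_2,\ep_1+\ep_3,\ep_2+\ep_3\}$ in $D_n$ with $n\geq5$, and let $X\neq0$. Each component of $\Or_X\cap H_I$ is stable under $GL_3$, so Lemma \ref{edge} lets us pivot at $\ep_1+\ep_4$. One equation remains, and purity follows.

\begin{question}
In the other Lie types, which Hessenberg spaces have only pure Hessenberg varieties? Which narrow bands have this property when there are two root lengths?
\end{question}

A narrow band can still give a pure variety for a particular operator, as in \cite{T2,GWZ}.

\begin{question}
For a narrow band $h_k$, which $X$ make $\He(X,h_k)$ pure?
\end{question}

The components of a Springer fiber index a basis of a Weyl group representation. The components in Proposition \ref{componentsA} are indexed like a basis of an exterior power.

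\begin{question}
Does a geometric action identify the top cohomology of these Hessenberg varieties with $\bigwedge^d\C^{n-k}$?
\end{question}

\end{document}
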